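\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Irregular sets under non-uniform specification]{A short proof of the sharp entropy bound for irregular sets under non-uniform specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Tian and Yu estimated the Bowen topological entropy of irregular sets from below for systems with non-uniform specification whose gap function has lower linear growth rate $\tau<1$.
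We give a short elementary proof of their theorem.
It yields more: for every finite $\tau$, each non-empty irregular set has entropy at least $h_{top}(f)/(1+\tau)$.
This answers a question of those authors, and their examples show that the constant is optimal.
A variant of the argument gives the same bound for the points that are both transitive and completely irregular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $(X,d)$ with more than one point.
The space $C(X)$ of continuous real functions carries the supremum norm, and $\mathcal M_f(X)$ and $\mathcal M_f^{erg}(X)$ are the sets of invariant and of ergodic Borel probability measures.
All time intervals consist of non-negative integers.
Put
\[
S_n\varphi(x)=\sum_{i=0}^{n-1}\varphi(f^ix),\qquad d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy).
\]
A point $z$ \emph{$\varepsilon$-traces $x$ on $[a,a+n)$} if $d_n(f^az,x)\le\varepsilon$.

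Bowen's specification property \cite{Bowen-1971} allows orbit segments to be joined across gaps of bounded length.
In the version studied by Lin, Tian and Yu \cite{LTY-2024,LTY}, a gap may grow with the segment that precedes it.
Pavlov \cite{Pavlov-2016} treated a related notion for subshifts.

\begin{definition}
Let $M:\mathbb N\times(0,\infty)\to\mathbb N$ be non-decreasing in the first variable and non-increasing in the second.
The system $(X,f)$ has \emph{non-uniform specification} with \emph{gap function} $M$ if the following holds for every $\varepsilon>0$.
Given points $x_1,\dots,x_k$ and non-empty intervals $[a_i,a_i+n_i)$ with
\[
a_{i+1}-(a_i+n_i-1)\ge M(n_i,\varepsilon)\qquad(1\le i<k),
\]
some point $\varepsilon$-traces $x_i$ on $[a_i,a_i+n_i)$ for all $i$.
The growth of the gaps is measured by
\[
\tau=\tau(M)=\sup_{\varepsilon>0}\liminf_{n\to\infty}\frac{M(n,\varepsilon)}{n}.
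\]
\end{definition}

\subsection{Irregular sets}

For $\varphi\in C(X)$, let $I_\varphi(f)$ be the set of points at which $\frac1nS_n\varphi$ diverges, and let $\mathfrak C(f)=\{\varphi:I_\varphi(f)\ne\varnothing\}$.
The \emph{irregular set} is $\mathrm{IR}(f)=\bigcup_{\varphi}I_\varphi(f)$.
It is null for every invariant measure, but its Bowen topological entropy $h^B_{top}$ is often equal to $h_{top}(f)$.
Pesin and Pitskel' \cite{Pesin-Pitskel-1984} discovered this for the full shift on two symbols.
Their result was extended to mixing subshifts of finite type \cite{Barreira-Schmeling-2000}, and to maps with specification \cite{Chen-Kupper-Shu-2005,Thompson-2010}, almost specification \cite{Thompson-2012} or shadowing \cite{Dong-Oprocha-Tian-2018}.
Under non-uniform specification, non-empty irregular sets are residual \cite{LTY-2024} and distributionally chaotic \cite{Yu-2026}, but they need not have full entropy if $\tau>0$ \cite{LTY}.

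The first main theorem of \cite{LTY} limits the loss of entropy.
To state it, let $\mathfrak D_f(\varphi,\sigma)$ be the set of pairs $(\mu,\nu)$ of invariant measures with
\[
\Big|\int\varphi\,\mathrm d\mu-\int\varphi\,\mathrm d\nu\Big|>\sigma(\max\varphi-\min\varphi).
\]
The set $C_\sigma(X)$ of \emph{$\sigma$-controlled} functions consists of those $\varphi\in C(X)$ for which such a pair exists.

\begin{theorem}[{Lin, Tian and Yu \cite[Theorem 1]{LTY}}]\label{thm-LTY}
Let $(X,f)$ have non-uniform specification with a gap function $M$ such that $\tau=\tau(M)<1$.
\begin{enumerate}
\item If $0<\sigma<1$, $\sigma\ge\tau$ and $\varphi\in C_\sigma(X)$, then
\[
h^B_{top}(f,I_\varphi(f))\ge\frac{\sigma-\tau}{(1+\tau)\sigma}h_{top}(f)+\frac{\tau}{(1+\tau)\sigma}H_{\varphi,\sigma},
\]
where $H_{\varphi,\sigma}$ is the supremum of $\min\{h_\mu(f),h_\nu(f)\}$ over $(\mu,\nu)\in\mathfrak D_f(\varphi,\sigma)$.
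\item If $H$ is the supremum of $\min\{h_\mu(f),h_\nu(f)\}$ over distinct $\mu,\nu\in\mathcal M_f^{erg}(X)$, then
\[
h^B_{top}(f,\mathrm{IR}(f))\ge\frac{1-\tau}{1+\tau}h_{top}(f)+\frac{\tau}{1+\tau}H.
\]
\item One has
\[
h^B_{top}(f,\mathrm{IR}(f))\ge\Big(\frac1{1+\tau}-\frac{\tau^2}{(1+\tau)^2}\Big)h_{top}(f).
\]
\end{enumerate}
When $\tau=0$, every $\varphi\in\mathfrak C(f)$ satisfies $h^B_{top}(f,I_\varphi(f))=h_{top}(f)$.
\end{theorem}

This theorem was obtained as a partial answer to the following question.

\begin{question}[{\cite[Question 2]{LTY}}]\label{que}
Does $h^B_{top}(f,\mathrm{IR}(f))\ge h_{top}(f)/(1+\tau)$ hold for every $\tau\ge0$?
\end{question}

We prove Theorem \ref{thm-LTY} by answering Question \ref{que} directly.
Let $\widehat C(f)$ be the set of $\varphi\in C(X)$ for which $\mu\mapsto\int\varphi\,\mathrm d\mu$ is not constant on $\mathcal M_f(X)$.
It contains every $C_\sigma(X)$.
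It also contains $\mathfrak C(f)$, because each accumulation point of $\frac1nS_n\varphi(x)$ is the integral of $\varphi$ against a weak$^*$ accumulation point of $\frac1n\sum_{i<n}\delta_{f^ix}$, and such measures are invariant.

\begin{maintheorem}\label{thm-A}
Let $(X,f)$ have non-uniform specification with a gap function $M$ such that $\tau=\tau(M)<\infty$.
Then every $\varphi\in\widehat C(f)$ satisfies
\[
h^B_{top}(f,I_\varphi(f))\ge\frac{1}{1+\tau}h_{top}(f).
\]
\end{maintheorem}

\begin{maincorollary}\label{cor-A}
Under the same hypothesis, $h^B_{top}(f,\mathrm{IR}(f))\ge h_{top}(f)/(1+\tau)$.
\end{maincorollary}

Infinite entropy is allowed.
None of the lower bounds in Theorem \ref{thm-LTY} exceeds $h_{top}(f)/(1+\tau)$, so all parts of that theorem follow.
By the examples in \cite[Theorem 3]{LTY}, the factor $1/(1+\tau)$ cannot be increased.

\begin{remark}
The only earlier proof of Theorem \ref{thm-LTY} that we know is the one in \cite[Section 3]{LTY}.
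There the same orbit segments produce both the entropy and the oscillation.
They must therefore be typical for measures of large entropy, and the oscillation must outweigh whatever happens in the gaps.
This calls for the separation estimates of Pfister and Sullivan \cite{Pfister-Sullivan-2007}, for $\sigma$-controlled functions and $\tau<1$, and, in part (3), for a further construction of a second ergodic measure of large entropy.

We separate the two tasks.
The entropy comes from one separated set, about whose Birkhoff sums we need to know nothing.
The oscillation comes from occasional long segments, each lasting a small fixed fraction of the elapsed time.
If the Birkhoff averages converged, then the averages over these segments would have the same limit.
A single segment contains no gap, so the values of $\varphi$ in the gaps never have to be estimated.
The proof of Theorem \ref{thm-A} uses no measure-theoretic entropy, ergodic theorem or variational principle.
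\end{remark}

\begin{remark}
The ingredients have a history.
Joining the points of a separated set at equally spaced times is standard; see \cite{Pavlov-2016} and the count of periodic points in \cite[Section 8]{LTY}, where it produces the same factor $1/(1+\tau)$.
Prescribing a small proportion of the digits and leaving the others free is a familiar way to obtain large sets of non-normal numbers; see, for instance, \cite{APT-2005}.
Thompson \cite{Thompson-2010,Thompson-2012} uses its counterpart for measures, a small perturbation of a measure of large entropy.
Lemma \ref{lem-distribution} is a form of the entropy distribution principle \cite{Takens-Verbitskiy-2003}.
What we add to \cite{LTY} is the test for divergence on single segments.
\end{remark}

\subsection{Transitive points}

Let $\mathrm{Trans}(f)$ be the set of points whose $\omega$-limit set is $X$, and let $\mathrm{CI}(f)=\bigcap_{\varphi\in\mathfrak C(f)}I_\varphi(f)$ be the \emph{completely-irregular set}, studied by Tian \cite{Tian-2017}.
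According to \cite[Theorem 8]{LTY}, the transitive points that are generic for no ergodic measure have entropy at least $h_{top}(f)/(1+\tau)^2$.
Our method gives a better bound for a smaller set.

\begin{maintheorem}\label{thm-B}
Under the hypothesis of Theorem \ref{thm-A},
\[
h^B_{top}\big(f,\mathrm{CI}(f)\cap\mathrm{Trans}(f)\big)\ge\frac1{1+\tau}h_{top}(f).
\]
\end{maintheorem}

This factor is also optimal, even for $\mathrm{Trans}(f)$ alone, by \cite[Theorem 7]{LTY}.
Theorem \ref{thm-B} is a supplement and plays no part in the proof of Theorem \ref{thm-LTY}.
We do not reprove the examples of \cite{LTY} or its results on other topics, and our proofs use no result of that paper.

\medskip
\textbf{Organization of this paper.}
Section \ref{sec-pre} collects definitions and three elementary observations.
Section \ref{sec-lower} proves Theorem \ref{thm-A} and deduces Corollary \ref{cor-A} and Theorem \ref{thm-LTY}.
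Section \ref{sec-trans} proves Theorem \ref{thm-B}.

\section{Preliminaries}\label{sec-pre}

\subsection{Topological entropies}

A set is \emph{$(n,\varepsilon)$-separated} if $d_n(x,y)>\varepsilon$ for any two of its points $x\neq y$.
Write $s_n(\varepsilon)$ for the largest size of such a set.
Then (see \cite[Section 7.2]{Walters-1982})
\[
h_{top}(f)=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n\log s_n(\varepsilon).
\]
Let $B_m(y,\varepsilon)=\{x:d_m(x,y)<\varepsilon\}$.
For $Z\subset X$, let $C(Z;t,N,\varepsilon)$ be the infimum of $\sum_je^{-tm_j}$ over the finite or countable covers of $Z$ by balls $B_{m_j}(y_j,\varepsilon)$ with all $m_j\ge N$.
The \emph{Bowen topological entropy} \cite{Bowen-1973} of $Z$ is
\[
h^B_{top}(f,Z)=\sup_{\varepsilon>0}\,\inf\Big\{t\ge0:\lim_{N\to\infty}C(Z;t,N,\varepsilon)=0\Big\}.
\]
It is monotone in $Z$ and at most $h_{top}(f)$.
Requiring $y_j\in Z$ gives the same value, as one sees by doubling the radii.

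\begin{lemma}\label{lem-distribution}
Let $(\Xi,\mathbb P)$ be a probability space, let $\xi\mapsto z_\xi$ be any map from $\Xi$ to $Z\subset X$, and let $t,\varepsilon>0$ and $N\in\mathbb N$.
Assume that, for all $m\ge N$ and $y\in X$, the set $\{\xi:z_\xi\in B_m(y,\varepsilon)\}$ lies in an event of probability at most $e^{-tm}$.
Then $h^B_{top}(f,Z)\ge t$.
\end{lemma}

\begin{proof}
If balls $B_{m_j}(y_j,\varepsilon)$ with $m_j\ge N$ cover $Z$, then the corresponding events cover $\Xi$.
Hence $\sum_je^{-tm_j}\ge1$, and so $C(Z;t,N,\varepsilon)\ge1$.
\end{proof}

\subsection{Tracing infinitely many segments}

Assume non-uniform specification.
Given a finite or infinite sequence of points $x_i$ and intervals $[a_i,a_i+n_i)$ with
\begin{equation}\label{eq-spacing}
a_{i+1}-a_i\ge n_i+M(n_i,\varepsilon),
\end{equation}
some point $\varepsilon$-traces every $x_i$ on its interval.
Indeed, each tracing condition defines a closed subset of the compact space $X$, and any finitely many of these subsets have a common point.

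\subsection{Birkhoff sums}

Suppose that $S_n\varphi(z)=cn+o(n)$, that $n_k\to\infty$, and that $0\le a_k=O(n_k)$.
Then
\begin{equation}\label{eq-window}
\frac{S_{n_k}\varphi(f^{a_k}z)}{n_k}=\frac{S_{a_k+n_k}\varphi(z)-S_{a_k}\varphi(z)}{n_k}=\frac{cn_k+o(n_k)}{n_k}\longrightarrow c.
\end{equation}

\section{Bowen topological entropy of irregular sets}\label{sec-lower}

\subsection{Proof of Theorem \ref{thm-A}}

We may assume that $h_{top}(f)>0$.
Fix $0<t<h_{top}(f)/(1+\tau)$, and take $\kappa>1+\tau$ with $\kappa t<h_{top}(f)$.
It suffices to show that $h^B_{top}(f,I_\varphi(f))\ge t$.
Replacing $\varphi$ by $\alpha\varphi+\beta$ with $\alpha\ne0$ does not change $I_\varphi(f)$.
So we may assume that $\int\varphi\,\mathrm d\mu=0$ and $\int\varphi\,\mathrm d\nu=3$ for some $\mu,\nu\in\mathcal M_f(X)$.

Choose $\varepsilon>0$ so small that $s_n(4\varepsilon)>e^{\kappa tn}$ for all large $n$, and that $d(x,y)\le\varepsilon$ implies $|\varphi(x)-\varphi(y)|\le1$.
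Since $\kappa>1+\tau$, the set
\[
G=\{n\in\mathbb N:n+M(n,\varepsilon)\le\kappa n\}
\]
is infinite.
Take a large $\ell\in G$ and put $p=\ell+M(\ell,\varepsilon)\le\kappa\ell$.
Then there is an $(\ell,4\varepsilon)$-separated set $E$ with $|E|>e^{tp}$.
Fix an integer $K\ge3$ such that
\begin{equation}\label{eq-K}
|E|^{1-2/K}>e^{tp}.
\end{equation}

\medskip\noindent\textbf{Step 1. Construction.}
Divide time into the \emph{cells} $[ip,(i+1)p)$, $i\ge0$.
Choose $n_1<n_2<\cdots$ in $G$ so that the integers $r_k=\lceil\kappa n_k/p\rceil$ satisfy $r_{k+1}\ge2r_k$.
The $k$-th \emph{window} is the union of the $r_k$ cells with $Kr_k\le i<(K+1)r_k$.
The windows are disjoint, and the $k$-th one starts at time
\[
a_k=Kr_kp=O(n_k).
\]
Let $J$ be the set of indices of the cells outside all windows.

The integrals of $S_{n_k}\varphi$ against $\mu$ and $\nu$ are $0$ and $3n_k$.
Hence we can pick $y_k\in X$ with
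\[
S_{n_k}\varphi(y_k)\le0\quad(k\text{ odd}),\qquad S_{n_k}\varphi(y_k)\ge3n_k\quad(k\text{ even}).
\]
A cell has length $\ell+M(\ell,\varepsilon)$, and the $k$-th window has length $r_kp\ge\kappa n_k\ge n_k+M(n_k,\varepsilon)$.
By \eqref{eq-spacing}, for each $\xi\in E^J$ there is therefore a point $z_\xi$ with
\begin{equation}\label{eq-trace}
d_\ell(f^{ip}z_\xi,\xi_i)\le\varepsilon\quad(i\in J),\qquad d_{n_k}(f^{a_k}z_\xi,y_k)\le\varepsilon\quad(k\ge1).
\end{equation}

\medskip\noindent\textbf{Step 2. Irregularity.}
By \eqref{eq-trace} and the choice of $\varepsilon$, the average $\frac1{n_k}S_{n_k}\varphi(f^{a_k}z_\xi)$ is at most $1$ for odd $k$ and at least $2$ for even $k$.
In view of \eqref{eq-window}, the sequence $\frac1nS_n\varphi(z_\xi)$ cannot converge.
Thus $z_\xi\in I_\varphi(f)$.

\medskip\noindent\textbf{Step 3. Entropy.}
If the $k$-th window is the last one that meets the first $q$ cells, then $Kr_k<q$, and at most $r_1+\dots+r_k\le2r_k<2q/K$ of these cells lie in windows.
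Consequently
\begin{equation}\label{eq-density}
|J\cap[0,q)|\ge(1-2/K)q\qquad\text{for all }q\ge0.
\end{equation}

Give $E^J$ the product of the uniform measures.
Suppose that $z_\xi$ and $z_\zeta$ lie in one ball $B_m(y,\varepsilon)$, and put $q=\lfloor m/p\rfloor$.
For $i\in J\cap[0,q)$ we have $ip+\ell\le m$, so \eqref{eq-trace} gives
\[
d_\ell(\xi_i,\zeta_i)\le\varepsilon+d_m(z_\xi,z_\zeta)+\varepsilon<4\varepsilon,
\]
and hence $\xi_i=\zeta_i$.
By \eqref{eq-density}, the set $\{\xi:z_\xi\in B_m(y,\varepsilon)\}$ thus lies in a cylinder of probability at most $|E|^{-(1-2/K)\lfloor m/p\rfloor}$.
By \eqref{eq-K}, this is at most $e^{-tm}$ for all large $m$.
Lemma \ref{lem-distribution} gives $h^B_{top}(f,I_\varphi(f))\ge t$.
\qed

\subsection{Proof of Corollary \ref{cor-A} and Theorem \ref{thm-LTY}}

To pass to $\mathrm{IR}(f)$, we need one function in $\widehat C(f)$.
Its existence is known \cite[Theorem 3.2 (8)]{LTY-2024}, and a direct proof takes a few lines.

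\begin{lemma}\label{lem-two}
A system with non-uniform specification has more than one invariant measure.
Equivalently, $\widehat C(f)\ne\varnothing$.
\end{lemma}

\begin{proof}
Take $x_0,x_1\in X$ and $\varepsilon>0$ with $d(x_0,x_1)>2\varepsilon$.
Put $p=1+M(1,\varepsilon)$ and choose $q\in\mathbb N$ with $2^q>pq$.
The $2^q$ closed sets
\[
A_w=\{z:d(f^{ip}z,x_{w_i})\le\varepsilon\text{ for }0\le i<q\},\qquad w\in\{0,1\}^q,
\]
are pairwise disjoint.
Repeating $w$ periodically and using \eqref{eq-spacing}, we find an orbit that lies in $A_w$ at every time divisible by $pq$.
An accumulation point $\mu_w$ of its empirical measures is invariant, and $\mu_w(A_w)\ge1/(pq)$ because $A_w$ is closed.
As $2^q>pq$, the probability measures $\mu_w$ cannot all be equal.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-A}}]
Apply Theorem \ref{thm-A} to a function given by Lemma \ref{lem-two}, and use $I_\varphi(f)\subset\mathrm{IR}(f)$.
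\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-LTY}}]
Since $C_\sigma(X)\subset\widehat C(f)$, Theorem \ref{thm-A} and Corollary \ref{cor-A} show that the left-hand sides in (1)--(3) are at least $h_{top}(f)/(1+\tau)$.
This gives (3).
Every invariant measure satisfies $h_\mu(f)\le h_{top}(f)$ \cite[Theorem 8.6]{Walters-1982}, so $H_{\varphi,\sigma}$ and $H$ are at most $h_{top}(f)$.
In each of (1) and (2), the two coefficients are non-negative and add up to $1/(1+\tau)$, so these parts follow as well.
The assertion for $\tau=0$ follows from Theorem \ref{thm-A}, since $\mathfrak C(f)\subset\widehat C(f)$ and no set has entropy above $h_{top}(f)$.
\end{proof}

\section{Transitive points}\label{sec-trans}

For Theorem \ref{thm-B}, the tracing error must tend to zero.
As in \cite[Section 7]{LTY}, we pass to a finer scale by tracing the whole orbit constructed so far, which creates a long gap.
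To avoid losing a second factor $1+\tau$, we precede this gap with one very long segment.
That segment must carry entropy on each of its initial parts.
The next lemma provides this by the standard device of choosing a record time.
It is a finite substitute for the dynamical Frostman lemma of Feng and Huang \cite{Feng-Huang-2012}.

\begin{lemma}\label{lem-record}
Let $0<h<h_{top}(f)$.
There are $\varepsilon>0$ and non-empty finite sets $E_L\subset X$, $L\in\mathbb N$, with the following property.
If $1\le n\le L$ and $A\subset E_L$ has $d_n$-diameter at most $4\varepsilon$, then $|A|\le e^{-hn}|E_L|$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that $e^{-hj}s_j(4\varepsilon)\to\infty$, and put $s_0(4\varepsilon)=1$.
Given $L$, there is $R\ge L$ with $e^{-hj}s_j(4\varepsilon)\le e^{-hR}s_R(4\varepsilon)$ for $0\le j\le R$.
Let $E_L$ be an $(R,4\varepsilon)$-separated set of size $s_R(4\varepsilon)$.
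Distinct points of $A$ must be more than $4\varepsilon$ apart at some time in $[n,R)$.
Hence $|A|\le s_{R-n}(4\varepsilon)\le e^{-hn}|E_L|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-B}}]
We may assume that $h_{top}(f)>0$.
Fix $0<h<h_{top}(f)$, $\kappa>1+\tau$ and an integer $K>2\kappa$.
Take $\varepsilon$ and the sets $E_L$ from Lemma \ref{lem-record}.
For $k\ge1$, put $\varepsilon_k=2^{-k}\varepsilon$, and let $G_k$ be the infinite set of all $n$ with $n+M(n,\varepsilon_k)\le\kappa n$.
Choose sequences $(w_k)$ in $X$ and $(\psi_k)$ in $C(X)$, all of whose tails are dense.

\medskip\noindent\textbf{Step 1. Construction.}
Set $b_0=1$.
For $k=1,2,\dots$ in turn, choose $\ell_k\in G_k$ with $\ell_k\ge Kb_{k-1}$, put $p_k=\ell_k+M(\ell_k,\varepsilon_k)$, choose $n_k\in G_k$ with $n_k\ge p_k$, and put
\[
r_k=\lceil\kappa n_k/p_k\rceil+1,\qquad a_k=Kr_kp_k,\qquad b_k=(K+1)r_kp_k.
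\]
Then $n_k\to\infty$ and $a_k\le K(\kappa+2)n_k$.
Let $y_k$ be a maximum point of $S_{n_k}\psi_k$.

The \emph{free intervals} of stage $k$ are
\[
[ip_k,ip_k+\ell_k)\quad(1\le i<Kr_k)\qquad\text{and}\qquad[b_k,\ell_{k+1}).
\]
They are disjoint and lie in $[\ell_k,\ell_{k+1})$.
Let $\Xi=\prod_IE_{|I|}$, where $I$ runs over the free intervals of all stages, and give $\Xi$ the product of the uniform measures.

Fix $\xi\in\Xi$ and any $z_0\in X$.
Inductively choose $z_k$ so that it $\varepsilon_k$-traces
\begin{itemize}
\item $z_{k-1}$ on $[0,\ell_k)$;
\item $\xi_I$ on $I$, for each free interval $I$ of stage $k$;
\item $y_k$ on $[a_k,a_k+n_k)$;
\item $w_k$ on $[b_k-p_k,b_k-p_k+\ell_k)$.
\end{itemize}
These intervals satisfy \eqref{eq-spacing} at scale $\varepsilon_k$.
Indeed, the last one in time, $[b_k,\ell_{k+1})$, needs no gap after it.
The starting time that follows $a_k$ comes $(r_k-1)p_k\ge\kappa n_k$ steps later.
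Each remaining interval has length $\ell_k$ and starts $p_k$ steps before the next one.

For $j>k$ we have $d_{\ell_{k+1}}(z_j,z_{j-1})\le\varepsilon_j$.
So $(z_k)$ converges to a point $z_\xi$, and $d_{\ell_{k+1}}(z_\xi,z_k)\le\sum_{j>k}\varepsilon_j=\varepsilon_k$.
Thus $z_\xi$ satisfies the tracing conditions of stage $k$ with error at most $2\varepsilon_k\le\varepsilon$.

\medskip\noindent\textbf{Step 2. Transitivity and irregularity.}
Since $d(f^{b_k-p_k}z_\xi,w_k)\le2\varepsilon_k$ and $b_k-p_k\to\infty$, the point $z_\xi$ is transitive.

Suppose that $\frac1nS_n\varphi(z_\xi)\to c$ for some $\varphi\in C(X)$.
By \eqref{eq-window} and the uniform continuity of $\varphi$, we have $\frac1{n_k}S_{n_k}\varphi(y_k)\to c$.
For each $\mu\in\mathcal M_f(X)$, the choice of $y_k$ gives $\frac1{n_k}S_{n_k}\psi_k(y_k)\ge\int\psi_k\,\mathrm d\mu$, whence
\[
\frac1{n_k}S_{n_k}\varphi(y_k)\ge\int\varphi\,\mathrm d\mu-2\|\varphi-\psi_k\|.
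\]
Along a subsequence with $\psi_k\to\varphi$, this yields $c\ge\int\varphi\,\mathrm d\mu$.
The same argument for $-\varphi$ gives the opposite inequality.
As $\mu$ was arbitrary, $\varphi\notin\widehat C(f)$.
Therefore $z_\xi\in I_\varphi(f)$ for every $\varphi\in\widehat C(f)$, and in particular $z_\xi\in\mathrm{CI}(f)$.

\medskip\noindent\textbf{Step 3. Entropy.}
Let $F$ be the union of all free intervals, and let $\ell_k\le m<\ell_{k+1}$ with $k\ge2$.
The periodic set $\bigcup_{i\ge0}[ip_k,ip_k+\ell_k)$ has at least $m\ell_k/p_k\ge m/\kappa$ elements in $[0,m)$.
Those not in $F$ lie in $[0,b_{k-1})$ or in $[a_k,b_k)$.
The first interval has length at most $\ell_k/K\le m/K$.
The second has length $a_k/K$ and meets $[0,m)$ only if $a_k<m$.
Hence
\begin{equation}\label{eq-free}
|F\cap[0,m)|\ge(1/\kappa-2/K)m\qquad\text{for all }m\ge\ell_2.
\end{equation}

Now let $A=\{\xi:z_\xi\in B_m(y,\varepsilon)\}$.
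If a free interval $I$ meets $[0,m)$ in $n\ge1$ points, then $d_n(\xi_I,\zeta_I)\le2\varepsilon+d_m(z_\xi,z_\zeta)<4\varepsilon$ for all $\xi,\zeta\in A$.
By Lemma \ref{lem-record}, the projection of $A$ to the coordinate $I$ has probability at most $e^{-hn}$.
Multiplying over these intervals, we see that $A$ lies in an event of probability at most $e^{-h|F\cap[0,m)|}$.
Lemma \ref{lem-distribution} and \eqref{eq-free} give
\[
h^B_{top}\big(f,\mathrm{CI}(f)\cap\mathrm{Trans}(f)\big)\ge(1/\kappa-2/K)h.
\]
Finally let $K\to\infty$, $\kappa\downarrow1+\tau$ and $h\uparrow h_{top}(f)$.
\end{proof}

\end{document}
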